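\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\C}{\mathscr{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\bfr}{\mathbf{r}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bla}{{\boldsymbol{\lambda}}}

\title[A short proof for $\FI^m$-modules]{A short proof of Noetherianity and representation stability for $\FI^m$-modules}
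\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Yu proved that finitely generated $\FI^m$-modules over a commutative Noetherian ring are Noetherian and are resolved, up to torsion, by relative projective modules. They deduced representation stability in characteristic 0, with a stable range. We derive these results from one observation: if the derivatives of a module are torsion free, then all of its torsion comes from the empty set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Church, Ellenberg, and Farb \cite{CEF} showed that finitely generated $\FI$-modules in characteristic 0 are representation stable. Li and Yu \cite{LY2} extended this to the product category $\FI^m$ of Gadish \cite{Gad}. Their proof has four stages. They establish Noetherianity by a double induction on finite presentation, characterize relative projective modules by the vanishing of Tor groups, combine the two to show that large shifts are relative projective, and finally apply a stability theorem of Gadish.

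The purpose of this paper is to give a shorter route. We begin with the statement about large shifts, in the form that \emph{after a shift, all iterated derivatives are torsion free} (Proposition \ref{shift}). In this form it takes two paragraphs, and it needs only the Noetherianity of the ground ring. The other results, including the Noetherianity of $\FI^m$, follow from it. The proofs of the three theorems below use no Tor groups, projective resolutions, or Gr\"obner bases. Their outside inputs are the snake lemma and, in characteristic 0, the classical representation theory of symmetric groups up to Pieri's rule.

\subsection{Notation}

We regard $\C = \FI^m$ as the category of finite sets whose points are colored by $[m] = \{1, \ldots, m\}$, with color preserving injections as morphisms. The letters $A, B, R, S, T$ denote colored sets, and $x$ denotes a colored set with one point. We write $S_i$ for the set of points of color $i$ in $S$, and call $(|S_1|, \ldots, |S_m|)$ the \emph{type} of $S$. An element $\bfn \in \N^m$ also stands for a fixed set of that type. Its automorphism group is $\fS_{\bfn} = \fS_{n_1} \times \cdots \times \fS_{n_m}$.

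Let $k$ be a commutative ring. A \emph{$\C$-module} is a functor $V$ from $\C$ to $k$-modules; for $m = 0$ it is just a $k$-module. For $R \subseteq S$, let $V(R \subseteq S)$ be the image of $V(R) \to V(S)$. The submodule generated in degrees at most $j$ is
\[
V^j(S) = \sum_{R \subseteq S, \ |R| \leqslant j} V(R \subseteq S).
\]
The \emph{generating degree} $\gd(V)$ is the least $j \geqslant -1$ with $V^j = V$, or $\infty$ if there is none. Morphism sets in $\C$ are finite, and there are finitely many types of each size. Hence $V$ is finitely generated exactly when $\gd(V) < \infty$ and every $V(S)$ is a finitely generated $k$-module.

The \emph{shift} of $V$ by $A$ is the module $\Sigma_A V(S) = V(S \sqcup A)$. The functor $\Sigma_A$ is exact, and the inclusions $S \subseteq S \sqcup A$ give a natural map $V \to \Sigma_A V$. When $A$ has type $\bfn$, this functor is written $\Sigma_1^{n_1} \cdots \Sigma_m^{n_m}$ in \cite{LY2}. If all points of $B$ have color $i$, the restriction of $\Sigma_B V$ to the sets $S$ with $S_i = \emptyset$ is an $\FI^{m-1}$-module, which we call a \emph{slice} of $V$.

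\subsection{Noetherianity}

The first result is \cite[Theorem 1.1]{LY2}.

\begin{theorem} \label{noetherianity}
If $k$ is Noetherian, then every submodule of a finitely generated $\C$-module is finitely generated.
\end{theorem}

\begin{remark}
The case $m = 1$ is \cite[Theorem A]{CEFN}, and the case of a field of characteristic 0 is in \cite{Gad}. The theorem also follows from the Gr\"obner theory of Sam and Snowden \cite{SS}.
\end{remark}

\subsection{Relative projective modules and torsion}

A $k\fS_{\bfr}$-module $W$ gives the \emph{basic relative projective} module $M(W) = k\C(\bfr, -) \otimes_{k\fS_{\bfr}} W$. A module is \emph{relative projective} if it has a finite filtration whose factors are of this form.

An element of $V(S)$ is \emph{torsion} if some morphism kills it. A module is \emph{torsion} if all its elements are torsion, and \emph{torsion free} if no nonzero element is. Let $x$ have color $i$. The \emph{torsion degree} $\td_i(V)$ is the supremum of $|S_i|$ over the sets $S$ for which $V(S) \to V(S \sqcup x)$ is not injective, or $-1$ if there are none. The second result is \cite[Theorem 1.5]{LY2}.

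\begin{theorem} \label{complex}
Let $k$ be Noetherian and let $V$ be a finitely generated $\C$-module. Then $V$ is the term $F^{-1}$ of a complex
\[
F^{\bullet}: \quad 0 \to V \to F^0 \to \cdots \to F^l \to 0
\]
with the following properties:
\begin{enumerate}
\item for $0 \leqslant j \leqslant l$, the module $F^j$ is finitely generated and relative projective, and $\gd(F^j) \leqslant \gd(V) - j$;
\item $l \leqslant \gd(V)$;
\item every $H^j(F^{\bullet})$ is finitely generated and torsion.
\end{enumerate}
For any such complex, the numbers $N_i = \max_{j \geqslant -1} \td_i(H^j(F^{\bullet}))$ are finite, and $\Sigma_A V$ is relative projective whenever $|A_i| \geqslant N_i + 1$ for all $i \in [m]$.
\end{theorem}

\begin{remark}
For $m = 1$ the complex is due to Nagpal \cite[Theorem A]{N}. The maximum defining $N_i$ includes the homology at $V$, as it must when $V$ is torsion. Our bounds hold for every complex satisfying (1)--(3), so they hold for the numbers $N_i(V)$ of \cite{LY2}.
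\end{remark}

\subsection{Representation stability}

Let $k$ be a field of characteristic 0, and let $L_\nu$ be the simple $k\fS_n$-module indexed by a partition $\nu$ of $n$. For a partition $\lambda$ and $n \geqslant |\lambda| + \lambda_1$, put $\lambda(n) = (n - |\lambda|, \lambda_1, \lambda_2, \ldots)$. For a tuple of partitions $\bla = (\lambda^1, \ldots, \lambda^m)$, put $L_{\bla(\bfn)} = L_{\lambda^1(n_1)} \boxtimes \cdots \boxtimes L_{\lambda^m(n_m)}$.

\begin{definition} \label{stable}
A $\C$-module $V$ is \emph{representation stable in the range $\bfn \geqslant \bfa$} if there are numbers $c_{\bla} \in \N$, almost all zero, such that for every $\bfn \geqslant \bfa$ and every morphism $f: \bfn \to \bft$:
\begin{enumerate}
\item $V(f)$ is injective;
\item the $\fS_{\bft}$-translates of the image of $V(f)$ span $V(\bft)$;
\item $V(\bfn) \cong \bigoplus_{\bla} L_{\bla(\bfn)}^{\oplus c_{\bla}}$.
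\end{enumerate}
\end{definition}

The third result, to which the other two lead, is \cite[Theorem 1.8]{LY2}.

\begin{theorem} \label{stability}
Over a field of characteristic 0, a finitely generated $\C$-module $V$ is representation stable in the range
\[
n_i \geqslant \max \{ 2\gd(V), \, N_i + 1 \} \quad \text{for all } i \in [m].
\]
Conversely, a representation stable module with finitely generated slices is finitely generated.
\end{theorem}

\begin{remark}
Gadish \cite{Gad} treated projective modules. As reported in \cite{LY2}, Casto obtained the stability theorem independently.

In \cite[Definition 1.7]{LY2}, finite generation is a standing assumption, which makes the converse automatic. We assume it only for the slices. For $m = 1$ this says that the values are finite dimensional, as in \cite{CEF}. Some such assumption is needed. For $m = 2$, let $V(S) = k$ if $S_2 = \emptyset$ and $V(S) = 0$ otherwise, with bijections acting as the identity and all other morphisms as zero. This module satisfies Definition \ref{stable} but is not finitely generated.
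\end{remark}

\subsection{Remarks}

The closest earlier argument is Li's first proof of Noetherianity for $m = 1$ in \cite[Section 2]{Li}. He bounds the torsion of a module by comparing it with the torsion of its derivative, and then applies the bound to a quotient module. We use both ideas. His induction relies on a finitely generated torsion $\FI$-module being nonzero in only finitely many degrees, which fails for $m > 1$. We instead shift until the derivatives have no torsion at all. This works for every $m$, and it controls all iterated derivatives in the same induction.

Derivatives and the exact sequences they satisfy are standard; see \cite{CE, Dj}. The criterion in Proposition \ref{criterion} is also known. It amounts to iterating \cite[Proposition 4.4 and Lemma 4.5]{LY2}, and for $m = 1$ it corresponds to results in \cite{LY1} and to the notion of infinite depth in \cite{R}. Those arguments are homological. Ours uses a projection onto one subset, modeled on the projection in \cite[Proposition 2.12]{CEFN} that also appears in \cite{N}. The construction of the complex from the shift theorem follows \cite{N, LY1}, and the passage from a complex to stable multiplicities follows \cite{N, GL}.

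\section{Preliminary results}

In this section $k$ is any commutative ring.

\subsection{Shifts and derivatives}

The \emph{derivative} of $V$ along $T$ is the following quotient of $\Sigma_T V$:
\begin{equation} \label{derivative}
D_T V(S) = V(S \sqcup T) \Big/ \sum_{R \subseteq S \sqcup T, \ R \not\supseteq T} V(R \subseteq S \sqcup T).
\end{equation}
Thus $D_\emptyset V = V$, and $D_x V$ is the cokernel of $V \to \Sigma_x V$. Directly from the definitions,
\begin{equation} \label{commute}
\Sigma_A \Sigma_B = \Sigma_{A \sqcup B}, \qquad D_T \Sigma_A = \Sigma_A D_T, \qquad D_T D_{T'} = D_{T \sqcup T'}.
\end{equation}
For instance, both sides of the last identity divide $V(S \sqcup T \sqcup T')$ by the images from the subsets that miss a point of $T \sqcup T'$.

\begin{lemma} \label{degrees}
Let $V$ be a $\C$-module.
\begin{enumerate}
\item $\gd(V) \leqslant d$ if and only if $D_T V = 0$ whenever $|T| > d$.
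\item Suppose that $\gd(V) \leqslant d$, where $d \geqslant 0$. Then shifts and slices of $V$ have generating degree at most $d$, and the cokernel of $V \to \Sigma_A V$ has generating degree at most $d - 1$.
\end{enumerate}
In particular, shifts, slices, and derivatives of finitely generated modules are finitely generated.
\end{lemma}

\begin{proof}
(1): If $|T| > d$, no set of size at most $d$ contains $T$. This gives one direction. Conversely, $D_T V(\emptyset) = 0$ says that $V(T)$ is spanned by the images from proper subsets of $T$, so $V(T) = V^d(T)$ by induction on $|T|$.

(2): The module $V(S \sqcup A)$ is the sum of the terms $V(R \subseteq S \sqcup A)$ with $|R| \leqslant d$, and such a term lies in $(\Sigma_A V)(R \cap S \subseteq S)$. This proves the claim for shifts, and also for slices, since $S_i = \emptyset$ passes to subsets of $S$. A term with $R \subseteq S$ vanishes in the cokernel, and every other term has $|R \cap S| \leqslant d - 1$.
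\end{proof}

\subsection{Torsion}

An element $v \in V(S)$ is torsion exactly when it is killed by an inclusion $S \subseteq S \sqcup B$. We may enlarge $B$, and the same $B$ serves for the image of $v$ under any morphism. So the torsion elements form a submodule $V_{\tor}$, and $(\Sigma_A V)_{\tor} = \Sigma_A (V_{\tor})$. A module is torsion free when all morphisms act injectively, a property inherited by submodules and extensions.

\begin{definition}
A $\C$-module $V$ is \emph{strongly torsion free} if $D_T V$ is torsion free for every $T$, including $T = \emptyset$.
\end{definition}

By \eqref{commute}, shifts of strongly torsion free modules are strongly torsion free.

\begin{lemma} \label{exact}
Let $0 \to U \to V \to Q \to 0$ be exact, with $Q$ strongly torsion free. Then $0 \to D_T U \to D_T V \to D_T Q \to 0$ is exact for every $T$. Consequently:
\begin{enumerate}
\item $\gd(U) \leqslant \gd(V)$;
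\item $U$ is strongly torsion free if and only if $V$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the sequence is exact for $T$, and map it to its shift by $x$. Since $D_T Q \to \Sigma_x D_T Q$ is injective, the cokernels form a short exact sequence by the snake lemma. This is the sequence for $T \sqcup x$, so exactness follows by induction. Now (1) follows from Lemma \ref{degrees}(1), and (2) holds because torsion freeness passes to submodules and extensions.
\end{proof}

\section{Noetherianity}

In this section $k$ is Noetherian.

\subsection{Removing torsion by a shift}

The next proposition is the heart of the paper.

\begin{proposition} \label{shift}
Every finitely generated $\C$-module $V$ has a strongly torsion free shift.
\end{proposition}

\begin{proof}
We use induction on $\gd(V)$, the case $V = 0$ being trivial. By Lemma \ref{degrees}(2), the induction hypothesis applies to the $m$ modules $D_x V$, one for each color. Replace $V$ by its shift by the disjoint union of the $m$ resulting sets. By \eqref{commute}, $D_T V$ is now torsion free for every nonempty $T$. Further shifts preserve this, so it remains to find a torsion free shift of $V$.

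Let $v \in V(S \sqcup x)$ be torsion. Its class in $D_x V(S)$ is torsion, hence zero. So $v$ is the image of some $u \in V(S)$, and $u$ is torsion because $v$ is. Removing points one at a time, we find that
\[
V_{\tor}(\emptyset) \to V_{\tor}(S) \quad \text{is surjective for every } S.
\]
Since $k$ is Noetherian, $V_{\tor}(\emptyset) \subseteq V(\emptyset)$ is a finitely generated $k$-module, so a single morphism $\emptyset \to A$ kills it. The surjection $V_{\tor}(\emptyset) \to V_{\tor}(S \sqcup A)$ is then zero for every $S$. Thus $\Sigma_A V$ is torsion free.
\end{proof}

\subsection{Proof of Noetherianity}

The values of a module that a shift does not see lie in finitely many slices.

\begin{lemma} \label{slices}
Suppose that the slices of $U$ are finitely generated, and that $\Sigma_A U' = \Sigma_A U$ for some $A$ and some finitely generated submodule $U' \subseteq U$. Then $U$ is finitely generated.
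\end{lemma}

\begin{proof}
A colored set that contains no copy of $A$ is isomorphic to $S \sqcup B$, where $S_i = \emptyset$ and $B \subsetneq A_i$ for some $i$. So $U$ is generated by $U'$ together with generators of the slices given by the finitely many pairs $(i, B)$.
\end{proof}

\begin{proof}[A proof of Theorem \ref{noetherianity}]
We use induction on $m$. The case $m = 0$ is the hypothesis on $k$. Let $U$ be a submodule of a finitely generated module $V$. The values of $U$ are finitely generated over $k$, and its slices are finitely generated by induction. Choose $A$ so that $\Sigma_A(V/U)$ is strongly torsion free. Lemma \ref{exact}(1) gives $\gd(\Sigma_A U) \leqslant \gd(\Sigma_A V) < \infty$, so $\Sigma_A U$ has a finite generating set. Apply Lemma \ref{slices} to the submodule $U'$ of $U$ generated by the same elements.
\end{proof}

\section{Relative projective modules}

\subsection{A criterion}

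Let $k$ be any commutative ring and $W$ a $k\fS_{\bfr}$-module. Sorting the injections $\bfr \to S$ by their images gives
\[
M(W)(S) = \bigoplus_{R \subseteq S \text{ of type } \bfr} W(R), \qquad W(R) = k\C(\bfr, R) \otimes_{k\fS_{\bfr}} W.
\]
A morphism $f$ carries the summand $W(R)$ isomorphically onto $W(f(R))$.

\begin{proposition} \label{criterion}
A $\C$-module $V$ with $\gd(V) < \infty$ is relative projective if and only if it is strongly torsion free. In that case it has a filtration with one factor $M(W_{\bfr})$ for each type $\bfr$ of size at most $\gd(V)$, where $W_{\bfr}$ is a quotient of $V(\bfr)$.
\end{proposition}

\begin{proof}
By \eqref{derivative}, $D_T M(W)(S)$ is the direct sum of the $W(R)$ with $T \subseteq R \subseteq S \sqcup T$. Morphisms carry distinct summands isomorphically onto distinct summands, so $M(W)$ is strongly torsion free. By Lemma \ref{exact}(2), so is every relative projective module.

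Conversely, let $V$ be strongly torsion free. Fix $j \geqslant 0$, and for $|R| = j$ put $W(R) = D_R V(\emptyset) = V(R)/V^{j-1}(R)$. The inclusions $R \subseteq S$ induce a surjection
\[
\varphi_S: \bigoplus_{R \subseteq S, \ |R| = j} W(R) \longrightarrow V^j(S)/V^{j-1}(S),
\]
natural in $S$. Its source is the value at $S$ of the direct sum of the modules $M(W(\bfr))$ over the types $\bfr$ of size $j$. It therefore suffices to show that $\varphi_S$ is injective.

Let $(w_R)$ lie in the kernel, and fix $T \subseteq S$ with $|T| = j$. The only subset of size at most $j$ that contains $T$ is $T$ itself. So the projection $V(S) \to D_T V(S \setminus T)$ kills $V^{j-1}(S)$ and the contribution of every $w_R$ with $R \neq T$. It follows that $w_T$ is killed by $D_T V(\emptyset) \to D_T V(S \setminus T)$. As $D_T V$ is torsion free, $w_T = 0$.
\end{proof}

\subsection{A proof of Theorem \ref{complex}}

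\begin{proof}
Put $d = \gd(V)$ and $Q^0 = V$. Given $Q^j$, let $F^j$ be a strongly torsion free shift of $Q^j$, and let $Q^{j+1}$ be the cokernel of the natural map $Q^j \to F^j$. By Lemma \ref{degrees}(2), these modules are finitely generated, and $\gd(F^j) \leqslant \gd(Q^j) \leqslant d - j$ for $j \leqslant d + 1$. In particular $Q^{d+1} = 0$. Each $F^j$ is relative projective by Proposition \ref{criterion}. The composites $F^{j-1} \twoheadrightarrow Q^j \to F^j$ form a complex with $l = d$, whose homology at $F^{j-1}$ is the kernel of $Q^j \to F^j$. This kernel is torsion by definition and finitely generated by Theorem \ref{noetherianity}. This proves (1)--(3).

Now take any complex satisfying (1)--(3), and let $H$ be one of its homology modules. For $x$ of color $i$, the kernel $K$ of $H \to \Sigma_x H$ is finitely generated, and $K(R \subseteq S) = 0$ whenever $R_i \neq S_i$. Hence $K(S) = 0$ for $|S_i| > \gd(K)$. So $\td_i(H)$ is finite, and therefore $N_i$ is finite.

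If $|S_i| > N_i$ for all $i$, then every morphism out of $S$ acts injectively on $H(S)$, since it adds points one at a time. As $H$ is torsion, $H(S) = 0$. That is,
\begin{equation} \label{range}
F^{\bullet}(S) \text{ is exact whenever } |S_i| \geqslant N_i + 1 \text{ for all } i \in [m].
\end{equation}
For $A$ in this range, $\Sigma_A F^{\bullet}$ is exact. Its cycles $Z^j$ fit into exact sequences $0 \to Z^j \to \Sigma_A F^j \to Z^{j+1} \to 0$ for $0 \leqslant j \leqslant l$, with $Z^{l+1} = 0$. By Lemma \ref{exact}(2) and descending induction, every $Z^j$ is strongly torsion free. So $\Sigma_A V \cong Z^0$ is relative projective by Proposition \ref{criterion}.
\end{proof}

\section{Representation stability}

In this section $k$ is a field of characteristic 0. Pieri's rule \cite[I.(5.16) and I.7]{Mac} states that for a partition $\mu$ of $r \leqslant n$,
\[
\Ind_{\fS_r \times \fS_{n-r}}^{\fS_n} (L_\mu \boxtimes k) \cong \bigoplus_{\nu} L_\nu,
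\]
where $\nu$ runs over the partitions of $n$ with $\nu_1 \geqslant \mu_1 \geqslant \nu_2 \geqslant \mu_2 \geqslant \cdots$. For $\nu = \lambda(n)$ these conditions read
\[
\mu_1 \geqslant \lambda_1 \geqslant \mu_2 \geqslant \lambda_2 \geqslant \cdots \qquad \text{and} \qquad n - |\lambda| \geqslant \mu_1.
\]
The first forces $|\lambda| \leqslant r$, so the second is automatic when $n \geqslant 2r$. Thus for $n \geqslant 2r$ the induced module is the sum of the $L_{\lambda(n)}$ over a finite set of partitions $\lambda$ that does not depend on $n$.

\begin{proof}[A proof of Theorem \ref{stability}]
We may assume that $V \neq 0$. Put $d = \gd(V)$, let $\bfn$ be in the stated range, and let $f: \bfn \to \bft$ be a morphism. We check the three conditions of Definition \ref{stable}.

(1): By \eqref{range}, $V(\bfn)$ embeds in $F^0(\bfn)$, and $F^0$ is torsion free.

(2): The space $V(\bft)$ is spanned by the $V(R \subseteq \bft)$ with $|R| \leqslant d$. Since $n_i \geqslant d$ for all $i$, every such $R$ lies in an $\fS_{\bft}$-translate of the image of $f$.

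(3): Let $W = L_{\mu^1} \boxtimes \cdots \boxtimes L_{\mu^m}$ be a simple $k\fS_{\bfr}$-module, with $\bfr$ of size at most $d$. Then $M(W)(\bfn)$ is the outer tensor product of $m$ induced modules as above, and $n_i \geqslant 2r_i$. So it is the sum of the $L_{\bla(\bfn)}$ over a finite set of tuples $\bla$ independent of $\bfn$. By Proposition \ref{criterion} and Maschke's theorem, each $F^j(\bfn)$ with $j \geqslant 0$ is the direct sum of the $M(W)(\bfn)$ over a fixed finite list of such $W$. By \eqref{range}, in the Grothendieck group of $k\fS_{\bfn}$,
\[
[V(\bfn)] = \sum_{j=0}^{l} (-1)^j [F^j(\bfn)] = \sum_{\bla} c_{\bla} [L_{\bla(\bfn)}],
\]
where the last sum is finite and the integers $c_{\bla}$ do not depend on $\bfn$. Distinct tuples $\bla$ give nonisomorphic simple modules, so the $c_{\bla}$ are the multiplicities in $V(\bfn)$.

Conversely, suppose that $V$ is representation stable for $\bfn \geqslant \bfa$ and has finitely generated slices. By condition (3), the submodule $V'$ generated by $V(\bfa)$ is finitely generated. By condition (2), $\Sigma_{\bfa} V' = \Sigma_{\bfa} V$. So $V$ is finitely generated by Lemma \ref{slices}.
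\end{proof}

\section{Further remarks}

The proofs of the three theorems are complete. We record two by-products.

\subsection{Hilbert functions}

Over any field, $\dim M(W)(\bfn) = \dim W \cdot \prod_i \binom{n_i}{r_i}$. By \eqref{range}, if $V$ is finitely generated and $n_i \geqslant N_i + 1$ for all $i$, then $\dim V(\bfn)$ is given by a polynomial in $\bfn$ of total degree at most $\gd(V)$. This polynomial need not be a product of polynomials in one variable, as is stated in \cite[Theorem 1.10]{LY2}. For $m = 2$, the module sending $S$ to the vector space with basis $S$ has dimension $n_1 + n_2$.

\subsection{Homological characterizations}

Let $k$ be any commutative ring, and let $H_s$ be the left derived functors of $H_0$, where $H_0(V)(T) = D_T V(\emptyset)$. Together with Proposition \ref{criterion}, the following statement recovers \cite[Theorem 1.3]{LY2}, which we did not need above.

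\begin{proposition}
If $V$ is strongly torsion free, then $H_s(V) = 0$ for all $s \geqslant 1$. If $H_s(V) = 0$ for some $s \geqslant 1$, then $V$ is strongly torsion free.
\end{proposition}

\begin{proof}
Choose an exact sequence $0 \to U \to P \to V \to 0$ with $P$ a direct sum of modules $M(k\fS_{\bfr})$. Then $P$ is projective and strongly torsion free. Let $E_T$ be the kernel of $D_T U \to D_T P$. We have $H_1(V)(T) = E_T(\emptyset)$ and $H_{s+1}(V) = H_s(U)$ for $s \geqslant 1$. The first claim follows from Lemma \ref{exact} by induction on $s$.

For the second, apply the snake lemma to the map from $D_T U \to \Sigma_x D_T U \to D_{T \sqcup x} U \to 0$ to the corresponding short exact sequence for $P$. This gives an exact sequence
\[
E_T \to \Sigma_x E_T \to E_{T \sqcup x} \to D_T V \to \Sigma_x D_T V,
\]
so it suffices to show that every $E_T$ vanishes. If $s = 1$, then $E_T(\emptyset) = 0$ for all $T$, and the first three terms give $E_T(S) = 0$ for all $T$ by induction on $|S|$. If $s > 1$, then $U$ is strongly torsion free by induction on $s$. We have $E_\emptyset = 0$. If $E_T = 0$, the sequence shows that $E_{T \sqcup x}$ is torsion; being a submodule of $D_{T \sqcup x} U$, it is zero.
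\end{proof}

\end{document}
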